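\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\br}{\bar\rho}
\newcommand{\rr}{\mathsf r}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\sgn}{sgn}

\subjclass{Primary: 35Q35; Secondary: 35A02, 76N10, 35D30.}
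\keywords{Navier-Stokes-Korteweg equations, Non-uniqueness, Vacuum, BD Entropy.}

\begin{document}

\title[Non-uniqueness for Navier-Stokes-Korteweg]{Non-uniqueness of weak solutions of the Navier-Stokes-Korteweg equations in one dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the energy and BD Entropy inequalities do not determine the weak solutions of the one-dimensional Navier-Stokes-Korteweg equations with viscosity $\rho^\alpha$ and capillarity $\rho^\beta$. We work in the range where Antonelli, Bresch and Spirito proved global existence, and we assume $\alpha>1$ and $\beta>0$, which excludes only a bounded set of pairs $(\alpha,\beta)$. Without external force, a dense subset of the initial data with vacuum has a continuum of global solutions. With a suitable smooth force, the same happens for any smooth datum with positive density. The cause is the spontaneous coalescence of two masses of fluid touching at a point. For hydrostatic states we show that it occurs if and only if $\alpha>1$ and $\beta>0$.
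\end{abstract}

\maketitle

\section{Introduction}
Let $\T=\R/\mathbb Z$. We study uniqueness for the Navier-Stokes-Korteweg system in $(0,\infty)\times\T$,
\begin{equation}\label{eq:nsk}\tag{NSK}
\begin{aligned}
&\rho_t+(\rho u)_x=0,\qquad \rho\ge0,\\
&(\rho u)_t+(\rho u^2)_x+(\rho^\gamma)_x=(\mu u_x)_x+\cK_x+\rho f,
\end{aligned}
\end{equation}
with $(\rho,\rho u)|_{t=0}=(\rho_0,\rho_0u_0)$. The unknowns are the density $\rho$ and the velocity $u$, and $f(t,x)$ is a given smooth force, possibly zero. The viscosity coefficient is $\mu=\rho^\alpha$ and the capillarity coefficient is $\rho^\beta$, so that the Korteweg stress is
\[
\cK=\rho^{\beta+1}\rho_{xx}+\tfrac{\beta-1}{2}\rho^\beta\rho_x^2 .
\]
Set $P(\rho)=\rho^\gamma/(\gamma-1)$, $v=\rho^{\frac{\beta-1}2}\rho_x$ and $\phi=\mu\rho_x/\rho^2$. The energy and the Bresch-Desjardins (BD) Entropy \cite{BD} are
\[
\cE=\int\tfrac12\rho u^2+\tfrac12\rho v^2+P(\rho)\,dx,\qquad
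\cF=\int\tfrac12\rho(u+\phi)^2+\tfrac12\rho v^2+P(\rho)\,dx .
\]
With $\cJ=\int\cK\phi_x\,dx$, smooth solutions with positive density satisfy
\begin{align}
\cE(t)+\int_0^t\!\!\int\mu u_x^2&\le\cE(0)+\int_0^t\!\!\int\rho fu,\label{eq:E}\\
\cF(t)+\int_0^t\Big(\cJ+\int\phi\,(\rho^\gamma)_x\Big)&\le\cF(0)+\int_0^t\!\!\int\rho f(u+\phi),\label{eq:F}
\end{align}
with equality. Germain and LeFloch \cite{GL} showed that the functional $\cJ$ is non-negative exactly when $2\alpha-4\le\beta\le2\alpha-1$, and constructed weak solutions with vacuum for some exponents with $\alpha\le1$. Antonelli, Bresch and Spirito \cite{ABS} removed the upper bound on $\alpha$. For $f=0$ they obtained a global weak solution whenever
\begin{equation}\label{eq:range}
2\alpha-3\le\beta<2\alpha-1,\qquad\alpha>\tfrac12,\qquad\gamma>1,\qquad2\gamma>\alpha,
\end{equation}
and $\cE(0)$, $\cF(0)$ are finite. The data with this last property form the space
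\[
\cX=\big\{(\rho_0,u_0):\ \rho_0\ge0,\ (\rho_0^{\alpha-1/2},\sqrt{\rho_0}\,u_0)\in H^1(\T)\times L^2(\T)\big\},
\]
to which we give the topology of $H^1\times L^2$. We assume \eqref{eq:range} throughout.

We call a weak solution \emph{admissible} if it satisfies \eqref{eq:E} and \eqref{eq:F}, see Definition \ref{def:ws}. Since the problem is one-dimensional and has two dissipated quantities, one could hope that admissible solutions are unique. We show that this is false as soon as
\begin{equation}\label{eq:main}
\alpha>1,\qquad\beta>0.
\end{equation}

\begin{theorem}\label{teo:1}
Assume \eqref{eq:range}, \eqref{eq:main} and $f=0$. There is a germ $(\rho^\flat,u^\flat)$ at $x=0$, with $\rho^\flat\sim c|x|^{2/(\beta+1)}$ and $u^\flat=O(x^2)$, having the following property. Let $(\rho_0,u_0)$ have this germ and be smooth, with $\rho_0>0$, on $\T\setminus\{0\}$. Then $(\rho_0,u_0)\in\cX$ and \eqref{eq:nsk} has a continuum of global admissible solutions with this datum.

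More precisely, for every small $t_1>0$ the values of $\min_x\rho(t_1,x)$ along these solutions cover an interval of positive length. One of the solutions is smooth for small $t>0$, with $\rho\ge c\,t^{1/(\alpha-1)}$. The translates of such data are dense in $\{(\rho_0,u_0)\in\cX:\min\rho_0=0\}$.
\end{theorem}

If a smooth force is allowed, no initial vacuum is needed.

\begin{theorem}\label{teo:2}
Assume \eqref{eq:range} and \eqref{eq:main}. For every smooth $(\rho_0,u_0)$ with $\rho_0>0$ there is $f\in C^\infty([0,\infty)\times\T)$, independent of time for $t\ge1$, for which \eqref{eq:nsk} has distinct global admissible solutions $(\rho^\tau,u^\tau)$, $\tau\in[1,\infty)$, with this datum. For $t<1$ they coincide, are smooth, and have positive density. The density $\rho^\tau$ vanishes at exactly one point for $1\le t\le\tau$, and is positive again immediately after $\tau$.
\end{theorem}

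Condition \eqref{eq:main} is the exact threshold for this phenomenon. In Section \ref{sec:static} we define \emph{hydrostatic states} $\br$. They are equilibria for a smooth potential force $f_*(x)$, and they vanish at one point, near which $f_*=0$. They are defined and belong to $\cX$ when $-1<\beta<4\alpha-3$, which is automatic under \eqref{eq:main}.

\begin{theorem}\label{teo:3}
Assume \eqref{eq:range} and $-1<\beta<4\alpha-3$. Let $\br$ be a hydrostatic state and $f=f_*$. Then $(\br,0)$ is a stationary admissible solution. It is the only admissible solution with datum $(\br,0)$ if and only if $\alpha\le1$ or $\beta\le0$.
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[i)] For $\alpha>3/2$, condition \eqref{eq:main} follows from \eqref{eq:range}. Thus Theorems \ref{teo:1} and \ref{teo:2} cover all of the unbounded strip of pairs $(\alpha,\beta)$ in \cite{ABS} except a bounded part, for every pressure exponent allowed there.
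\item[ii)] Every solution in Theorem \ref{teo:1} is a limit of smooth positive solutions of the same approximating system, with data converging strongly in $\cX$. So this approximation does not select a solution either.
\item[iii)] We make no claim on uniqueness for general data when $\alpha\le1$ or $\beta\le0$, which includes constant and quantum capillarity. We also do not know whether one can take $f=0$ for some datum in Theorem \ref{teo:2}.
\end{itemize}
\end{remark}

We now describe the mechanism. Near a point where two masses of fluid touch, the energy with the mass constraint is, up to constants and lower order terms, $\int z_x^2+z^{2/(\beta+2)}$ with $z\simeq\rho^{(\beta+2)/2}$. This is the functional of Alt and Phillips \cite{AP}. If $\beta>0$, a bridge of arbitrarily small size between the two masses lowers it. At density $\rho$ the capillary stress in the bridge is of order $\rho$, so it overcomes viscosity in a time of order $\rho^{\alpha-1}$. For $\alpha>1$ these times are summable over dyadic scales, and a bridge can grow from size zero in finite time.

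No comparison principle is available to prove this. We use instead a relative energy which has no sign. A blow-up argument shows that, once negative, it must decrease at a definite rate, because stationary bridges have positive relative energy. This gives a coalescing solution. For the second solution we prepare the datum so that the two edges can recede like $t^N$, with $N$ large. This motion is too slow to prevent coalescence, but it creates an energy barrier which protects the solutions that have no bridge.

Several tools are borrowed. The approximation is a variant of the one in \cite{ABS}, and its convergence uses the truncation of \cite{LV}, as in \cite{ABS}. The variable $v$ comes from \cite{BDD}, and relative energies for Korteweg fluids from \cite{GLT,BGL}. We also use the completion of the square of Bogomolny and Modica-Mortola, Borel summation, and Kneser's connectedness argument for ordinary differential equations.

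We end with the related literature. In one dimension, unique global strong solutions away from vacuum are known under restrictions on the coefficients, see \cite{BH,P}. In higher dimension, global weak solutions are constructed in \cite{LV,AS,BVY,JP}, large strong solutions in \cite{GHMZ}, and imploding solutions in \cite{GH}. Weak-strong uniqueness is studied in \cite{GLT,BGL,CG} for strong solutions with positive density. Theorem \ref{teo:3} shows that one vacuum point can destroy it.

Non-uniqueness is known for inviscid Korteweg and quantum fluids \cite{DFM,MS}. Without capillarity, Hoff and Serre \cite{HS} found a failure of continuous dependence at vacuum for constant viscosity in one dimension; see also the recent preprints \cite{N1,N2}, and \cite{ABC} for forced incompressible flows. The closest analogue of our mechanism is the non-uniqueness for the thin-film equation in \cite{BBD}, where solutions are distinguished by their behaviour at the contact line. To our knowledge, non-uniqueness for viscous Korteweg fluids in the class defined by both \eqref{eq:E} and \eqref{eq:F} has not appeared in the literature.

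\subsection*{Notations}
Subscripts denote derivatives, and integrals without domain are over $\T$. We write $A\lesssim B$ for $A\le CB$, and $A\simeq B$ if also $B\lesssim A$. A smooth function $g(t,\xi)$, defined for small $t\geq0$ and $\xi>0$, belongs to $S^k$ if $|\partial_t^j\partial_\xi^lg|\le C_{jl}\,\xi^{k-l}$ for all $j,l$.

\subsection*{Organization of the paper}
Section \ref{sec:static} contains the stationary profiles and the two inequalities behind the condition $\beta>0$. Admissible solutions are defined in Section \ref{sec:weak} and constructed in Section \ref{sec:app}. The relative energy is studied in Section \ref{sec:rel}, and the theorems are proved in Section \ref{sec:proof}. The appendix constructs the force of Theorem \ref{teo:2}.

\section{Hydrostatic profiles}\label{sec:static}
From now on $\beta>-1$. We set
\[
m=\frac2{\beta+1},\qquad\kappa=m+1,\qquad\nu=\frac m\kappa,\qquad a=m(\alpha-1).
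\]
The bounds on $\beta$ in \eqref{eq:range} read $a\le1<m+a$, and \eqref{eq:main} reads $a>0$, $m<2$. We use the following functions of the density:
\[
q=\rho^{1/m},\qquad\lambda=\rho q,\qquad Z=\nu q^\kappa=\nu\lambda,\qquad z=\tfrac2{\beta+2}\,q\sqrt\rho .
\]
Then $v=mq_x$, $Z_x=\rho v$, $z_x=\sqrt\rho\,v$, and
\begin{equation}\label{eq:K}
\cK=\lambda v_x=(\lambda v)_x-\nu^{-1}\rho v^2,\qquad(\cK-\rho^\gamma)_x=\rho\,G[\rho]_x,
\end{equation}
where $G[\rho]=qv_x+\frac12v^2-P'(\rho)$ is minus the variational derivative of $\int\frac12\rho v^2+P$. In the mass coordinate $dy=\rho\,dx-\rho u\,dt$, smooth positive solutions satisfy
\begin{equation}\label{eq:lag}
Z_y=v,\qquad Z_t=-\lambda u_x,\qquad u_t=(\mu u_x+\rho\lambda Z_{yy}-\rho^\gamma)_y+f,
\end{equation}
where $u_x=\rho u_y$ and $\rho\lambda=(Z/\nu)^{1+\nu}$.

For small $\xi\ge0$ define $\rho_*=q_*^m$ by
\[
mq_*'=\big(1+\tfrac2{\gamma-1}\rho_*^{\gamma-1}\big)^{1/2},\qquad q_*(0)=0 .
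\]
Then $q_*\in\xi/m+S^{1+m(\gamma-1)}$. Differentiating the equation gives $\cK=\rho_*^\gamma$ and $G[\rho_*]=\frac12$. A \emph{hydrostatic state} is a function $\br$, smooth and positive on $\T\setminus\{0\}$, which equals $\rho_*(|x|)$ near $0$. Its force is $f_*=-G[\br]_x$, which is smooth and vanishes near $0$. We have $(\br,0)\in\cX$ if and only if $m(2\alpha-1)>1$, that is $\beta<4\alpha-3$.

In the mass coordinate, the stationary bridge without pressure is the even function $Z=\Theta(y)$ given by
\begin{equation}\label{eq:neck}
\Theta''=\tfrac\nu2\Theta^{-1-\nu},\quad\Theta(0)=1,\quad\Theta'(0)=0,\qquad\text{so that}\quad\Theta'^2=1-\Theta^{-\nu}.
\end{equation}
The next lemma says that this bridge has more energy than two touching masses, while some other bridge has less.

\begin{lemma}\label{lem:two}
Let $0<m<2$. Then $I_\nu:=\int_0^\infty(1-\Theta')^2dy\in(2,\infty]$. Moreover, there is a smooth even function $X_1\ge X_1(0)=1$, equal to $|x|$ for large $|x|$, such that
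\[
J:=\kappa\int_0^\infty X_1^m(X_1'-1)^2\,dx<2 .
\]
\end{lemma}
\begin{proof}
We have $I_\nu=\int_1^\infty(1-w)^2w^{-1}d\Theta$ with $w=(1-\Theta^{-\nu})^{1/2}$. The integrand is strictly decreasing in $\nu$, and $\nu<2/3$. The substitution $\Theta=\cosh^3s$ gives $I_{2/3}=3\int_0^\infty\exp(-2s)\cosh s\,ds=2$.

For $X=\sqrt{1+x^2}$, the substitution $x=\sinh s$ gives
\[
\kappa\int_0^\infty X^m(X'-1)^2dx=\kappa\int_0^\infty\exp(-2s)\cosh^{m-1}s\,ds<\tfrac23\kappa<2 .
\]
Cutting off $X-|x|$ on $R\le|x|\le2R$ changes the integral by $O(R^{m-3})$. We take $R$ large.
\end{proof}

\section{Admissible weak solutions}\label{sec:weak}
Let $\omega=\frac{\beta+3}2-\alpha\in[0,1)$, so that $\lambda=\rho^\omega\mu$ and $v=\rho^\omega\phi$. Put $\psi=\rho\phi^2/\mu$ and $c_\omega=(2\omega+1)/3>\omega$. Then
\[
\cK=\rho^{2\omega}\mu(\phi_x+\omega\psi),\qquad(\rho^{2\omega+1}\phi^3)_x=3\rho^{2\omega}\mu\,\psi(\phi_x+c_\omega\psi).
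\]
Adding a multiple of the second expression to $\cK\phi_x$, we recover the coercivity of \cite{GL,ABS} in the form
\begin{equation}\label{eq:J}
\cJ=\int\rho^{2\omega}\mu\big[(\phi_x+c_\omega\psi)^2+c_\omega(c_\omega-\omega)\psi^2\big]dx .
\end{equation}
For weak solutions $\cJ$ is defined by \eqref{eq:J}, and all fluxes and integrands are set equal to zero on $\{\rho=0\}$.

\begin{definition}\label{def:ws}
A pair $(\rho,u)$ is an admissible solution with datum $(\rho_0,u_0)\in\cX$ if:
\begin{itemize}
\item[(1)] $(\rho,u)(t)$ is locally bounded in $\cX$, $\rho$ is continuous, $\rho u$ is weakly continuous in time with values in $L^2$, and $(\rho,\rho u)(0)=(\rho_0,\rho_0u_0)$;
\item[(2)] $u_x$ and $\rho_{xx}$ belong to $L^2_{loc}(\{t>0,\ \rho>0\})$;
\item[(3)] \eqref{eq:E} and \eqref{eq:F} hold for every $t$;
\item[(4)] \eqref{eq:nsk} holds in the sense of distributions on $(0,\infty)\times\T$.
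\end{itemize}
\end{definition}

\begin{remark}\label{rem:ws}
By (3), $\mu u_x$ and $\cK$ are square integrable. For a.e. $t$, the identities $\mu u_x=(\mu u)_x-\mu_xu$ and $\cK=(\lambda v)_x-\nu^{-1}\rho v^2$ hold in the sense of distributions on the whole torus. Indeed, $\mu u$ and $\lambda v$ have integrable derivatives on $\{\rho(t)>0\}$, so they have limits at the endpoints of its components. Both are products of an $L^2$ function with $\rho^{\alpha-1/2}=O(\mathrm{dist}^{1/2})$, so these limits are zero. Similarly, for $\vartheta=(\alpha+\beta+1)/2$, \eqref{eq:J} bounds $(\rho^{\vartheta/2})_x$ in $L^4$ and $(\rho^\vartheta)_{xx}$ in $L^2$; the first bound forces $(\rho^\vartheta)_x$ to vanish at the endpoints. Thus for $f=0$ admissible solutions are finite energy weak solutions in the sense of \cite{ABS}.
\end{remark}

\begin{lemma}\label{lem:cont}
Let $(\rho_j,u_j)$ be admissible on $[0,t_j]$, with $t_j\to0$ and with data converging to $(\rho_0,u_0)$ in $\cX$. Then $\rho_j(t_j)\to\rho_0$ uniformly, and $\sqrt{\rho_j}\,(u_j,v_j)(t_j)\to\sqrt{\rho_0}\,(u_0,v_0)$ in $L^2$.
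\end{lemma}
\begin{proof}
By (3) the solutions are bounded in $\cX$, so the densities are equicontinuous in $x$. By (4), the time derivatives of $\rho_j$ and $\rho_ju_j$ are bounded in $L^2_tH^{-2}_x$. This gives the uniform convergence, and the weak convergence of the other two quantities on $\{\rho_0>0\}$. Since $\cE$ is continuous on $\cX$, \eqref{eq:E} turns weak convergence into strong convergence on $\T$.
\end{proof}

\section{The approximating system}\label{sec:app}
Let $\mu_\e$ be smooth and positive on $[0,\infty)$, with $\mu_\e=\rho^\alpha$ for $\rho\ge\e$ and $\rho^\alpha\le\mu_\e\le2\e^\alpha$ for $\rho\le\e$. We denote by $(\mathrm{NSK}_\e)$ the system \eqref{eq:nsk} with
\[
\mu=\mu_\e,\qquad\lambda=\rho^\omega\mu_\e,\qquad\phi=\mu_\e\rho_x/\rho^2,\qquad v=\rho^\omega\phi,\qquad\cK=\lambda v_x .
\]
It is the Korteweg system with capillarity $\lambda^2/\rho^3$. The equalities in \eqref{eq:E} and \eqref{eq:F} and formula \eqref{eq:J} remain valid, and so does \eqref{eq:lag} with $Z'(\rho)=\lambda/\rho$.

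\begin{proposition}\label{prop:app}\mbox{}
\begin{itemize}
\item[i)] For smooth data with positive density, $(\mathrm{NSK}_\e)$ has a unique global smooth solution with positive density, which depends continuously on the data.
\item[ii)] Let smooth data $(\rho_{0,j},u_{0,j})$ converge in $\cX$, let $\e_j\to0$, and assume $\rho_{0,j}\ge\e_j$. Along a subsequence, the solutions of $(\mathrm{NSK}_{\e_j})$ converge to an admissible solution with the limit datum, and the densities converge locally uniformly.
\end{itemize}
\end{proposition}
\begin{proof}
i) Local well-posedness for smooth data with positive density is classical, see \cite{DD} and \cite[Appendix A]{ABS}. So we only need bounds on finite time intervals. The two identities bound $\int\mu_\e^2\rho^{-3}\rho_x^2$. As the mass is conserved, $\rho$ and $1/\rho$ are bounded. In the mass coordinate $Z$ is bounded in $L^\infty_tH^1_y\cap H^1_tL^2_y$, hence in a H\"older space. For a suitable primitive $\Pi$ of $u$ minus its mean, \eqref{eq:lag} becomes
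\[
\begin{pmatrix}\Pi\\Z\end{pmatrix}_t=\rho\begin{pmatrix}\mu&\lambda\\-\lambda&0\end{pmatrix}\begin{pmatrix}\Pi\\Z\end{pmatrix}_{yy}+\begin{pmatrix}g\\0\end{pmatrix},
\]
where $g+\rho^\gamma$ is the zero-mean primitive of $f$ minus its mean. The matrix has positive trace and determinant, so the system is uniformly parabolic in the sense of Petrovskii. Its coefficients and $g$ are H\"older continuous. The Schauder estimates for such systems \cite[Chapter VII]{LSU} bound $(\Pi,Z)_t$ and $(\Pi,Z)_{yy}$ in a H\"older space. Iterating, we bound all derivatives.

ii) As in Lemma \ref{lem:cont}, along a subsequence $\rho_j\to\rho$ locally uniformly, and $\rho_ju_j$ converges weakly in $L^2$, locally uniformly in time. The limit vanishes on $\{\rho=0\}$, and we write it as $\rho u$. On compact subsets of $\{\rho>0\}$, the functions $u_j$ and $\partial_x\rho_j$ are bounded in $L^2_tH^1_x$, so they converge strongly in $L^2$ by interpolation. Inequalities \eqref{eq:E} and \eqref{eq:F} follow by lower semicontinuity, using \eqref{eq:J}.

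Let $\Sigma=\mu u_x+\cK-\rho^\gamma$. Since $\omega\ge0$ and $2\gamma>\alpha$, the sequence $\Sigma_j/\sqrt{\mu_{\e_j}}$ is bounded in $L^2_{t,x}$. Hence $\Sigma_j\to0$ strongly on $\{\rho=0\}$, and $\Sigma_j\rightharpoonup\Sigma$ in $L^2_{t,x}$. For $T_R(u)=R\arctan(u/R)$ the approximate solutions satisfy
\[
(\rho T_R(u))_t+\big(\rho uT_R(u)-T_R'(u)\Sigma\big)_x-\rho fT_R'(u)=-T_R''(u)u_x\Sigma .
\]
The right-hand side is $O(1/R)$ in $L^1_{t,x}$, uniformly in $j$. The left-hand side passes to the limit, because $u_j\to u$ in measure on $\{\rho>0\}$ and every term under a derivative, as well as the force term, tends to zero on $\{\rho=0\}$. Letting $R\to\infty$ gives the momentum equation. The continuity equation is linear in $(\rho,\rho u)$.
\end{proof}

Since $\mu_\e=\rho^\alpha$ for $\rho\ge\e$, a smooth solution of \eqref{eq:nsk} can be continued as long as its density stays away from zero.

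\section{The relative energy}\label{sec:rel}
\subsection{Reference flows}
When $a>0$ we fix an integer $N>2+\kappa/a$. Let $e\equiv0$, or $e(t)=t^N$; the second case is used only with $f=0$. We identify $\T$ with $[-\frac12,\frac12]$ and put $\xi=|x|-e(t)$.

\begin{definition}
A reference flow is a smooth solution $(\br,U)$, $\br>0$, of the continuity equation on $\{0\le t\le T,\ \xi>0\}$, such that for small $\xi$ the function $\br$ is even in $x$, $U$ is odd, and
\[
\bar q\in q_*+S^2,\qquad U\sgn x\in\dot e+S^2 .
\]
We set $D=\partial_t+U\partial_x$, $G=G[\br]$ and $F=\br^{-1}(\bar\mu U_x)_x$. The residual is $\rr=DU-G_x-F-f$.
\end{definition}

A hydrostatic state, with $f=f_*$, is a reference flow with $e=0$, $U=0$ and $\rr=0$.

\begin{proposition}\label{prop:ref}
Assume \eqref{eq:main} and $f=0$. There is a germ $(\rho^\flat,u^\flat)$ such that every datum as in Theorem \ref{teo:1} is the initial value of two reference flows. The first has $e=t^N$ and $|\rr|\lesssim t^{5N}$. The second has $e=0$ and $|\rr|\lesssim t^{N-2}$.
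\end{proposition}
\begin{proof}
Given a positive function $\varrho(\zeta)$ and a map $X(t,\zeta)$ with $X_\zeta>0$, the formulas $\br(t,X)=\varrho/X_\zeta$ and $U(t,X)=X_t$ define a solution of the continuity equation. Its residual is
\[
\rr[X]=X_{tt}-\partial_xG[\br]-\br^{-1}\partial_x(\br^\alpha\partial_xX_t),\qquad\partial_x=X_\zeta^{-1}\partial_\zeta .
\]

\emph{Step 1: expansion at the edge.} Take $\varrho=\rho_*$, $e=t^N$ and $\delta=\min\{a,m(\gamma-1)\}\in(0,1]$. If $X\in e+\zeta+S^2$ and $g\in S^{k+2}$, $k\ge0$, then
\begin{equation}\label{eq:lin}
\rr[X+g]-\rr[X]\in m^{-2}(\zeta\partial_\zeta+m+1)(\zeta\partial_\zeta+m+2)g_{\zeta\zeta}+S^{k+\delta}.
\end{equation}
To see this, note that $\bar q=q_*X_\zeta^{-1/m}$. At $q_*=\zeta/m$ and $X_\zeta=1$, the variation of $v$ is $w=-m^{-1}(\zeta\partial_\zeta+m+1)g_\zeta$, and that of $qv_x+v^2/2$ is $m^{-1}(\zeta\partial_\zeta+m)w$. This gives the principal term. The remaining capillary terms gain a factor in $S^\delta$. The pressure, viscous and inertial terms lie in $S^{k+m(\gamma-1)}$, $S^{k+a}$ and $S^{k+2}$.

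For $c>0$ the operator $\zeta\partial_\zeta+c$ is inverted on $S^k$ by $w\mapsto\int_0^1s^{c-1}w(s\zeta)\,ds$. So \eqref{eq:lin} lets us improve a residual in $S^k$ to one in $S^{k+\delta}$. We start from $\rr[e+\zeta]=\ddot e\in S^0$. After finitely many steps we get $X^\flat\in e+\zeta+S^2$ with $\rr[X^\flat]\in S^{10N}$. Its density and velocity at $t=0$, extended evenly and oddly, define the germ.

\emph{Step 2: expansion in time.} Given the datum, choose diffeomorphisms $X^0(t,\cdot)$ from $(0,1)$ to $(e,1-e)$, smooth in $t$, equal to $X^\flat$ near $0$ and to $1-X^\flat(t,1-\zeta)$ near $1$, with $X^0_t=u_0(X^0)$ at $t=0$. Let $\varrho=\rho_0(X^0)X^0_\zeta|_{t=0}$. The classes $S^k$ now refer to both endpoints. Suppose $\rr[X^j]=t^jw$ with $w\in S^k$, $k\ge2$, and put
\[
X^{j+1}=X^j-\frac{t^{j+2}\,w(0,\zeta)}{(j+1)(j+2)} .
\]
The operator $\rr[X]-X_{tt}$ contains only one time derivative, and its linearization maps $S^k$ to $S^{k-2}$. Hence $\rr[X^{j+1}]\in t^{j+1}S^{k-2}$. For small $T$, the map $X^{5N}$ gives the first flow. The second is given by $X^{5N}-t^N\chi(\zeta)$, where $\chi$ is smooth, equal to $1$ near $0$ and to $-1$ near $1$. Near the endpoints this is a translation, so the residual changes by $O(t^{N-2})$.
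\end{proof}

Fix a reference flow, and note that $G\in\frac12+S^1$. If $e>0$, we extend the flow to $|x|\le e$ by
\[
\br=0,\qquad F=0,\qquad G=\tfrac12+\ddot e\,\xi,\qquad U=\dot e\,\chi_0(x/e),
\]
where $\chi_0$ is smooth, odd, non-decreasing and equal to $1$ on $[\frac12,\infty)$. We keep the formula for $\rr$. Then $G$ is Lipschitz and
\begin{equation}\label{eq:bounds}
\begin{aligned}
&|U_x|+|DG|\lesssim\xi,\quad|U_{xx}|\lesssim1,\quad|F|\lesssim\xi^a&&\text{for }\xi>0,\\
&U_x=\rr=0,\quad|DG|\lesssim|\xi|&&\text{for }e/2<|x|<e,\\
&0\le U_x\lesssim t^{-1},\quad|U_{xx}|\lesssim(te)^{-1},\quad|\rr|+|DG|\lesssim1&&\text{for }|x|<e/2 .
\end{aligned}
\end{equation}

\subsection{The relative energy inequality}
Let $W(\rho)=\frac12\rho v^2+P(\rho)+G\rho$ and
\[
\cH=\int\tfrac12\rho(u-U)^2+W(\rho)-W(\br)\,dx,\qquad\cD=\int\mu(u_x-U_x)^2dx .
\]
Consider an admissible solution starting at time $s$, with $s>0$ if $e\not\equiv0$. We test the momentum equation with $U$ and the continuity equation with $U^2/2+G$; both are Lipschitz. Using \eqref{eq:E} and Remark \ref{rem:ws}, we get
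\begin{equation}\label{eq:rel}
\cH(t)+\int_s^t\cD\le\cH(s)+\int_s^t\cR,
\end{equation}
with equality for smooth positive solutions, where
\begin{align*}
\cR&=Q(\rho)-Q(\br)-\int\rho(u-U)^2U_x+\rho(u-U)(\rr+F)+\mu U_x(u_x-U_x)\,dx,\\
Q(\rho)&=\int\rho\,DG-(\nu^{-1}\rho v^2+\rho^\gamma)U_x-\lambda vU_{xx}\,dx .
\end{align*}
Here we used that, by \eqref{eq:K}, $\frac d{dt}\int W(\tilde\rho)=Q(\tilde\rho)$ for a density $\tilde\rho$ transported by $U$. For $\tilde\rho=\br$ the boundary terms vanish at $\xi=0$. By the definition of $G$, at each time $\br$ is a critical point of $\int W$ for variations supported in $\{\xi>0\}$. Transporting such variations by $U$ and differentiating in time, we see that
\begin{equation}\label{eq:crit}
\br\text{ is a critical point of $Q$ for variations supported in }\{\xi>0\}.
\end{equation}

We next define a distance from the reference flow. Fix a small $r>0$ such that $\br$ is even and $\frac12\le m\bar q_\xi\le2$ for $0<\xi\le3r$. Let $\Xi(t,\cdot)$ be the inverse of $\xi\mapsto\br$ on $[0,3r]$, and let $V(t,\rho)=m\bar q_\xi(t,\Xi(t,\rho))$. Thus $\Xi(\rho)\simeq q$, and $V\to1$ as $\rho\to0$. If $t$ and $\|\rho-\br\|_\infty$ are small, then $\Xi(\rho)$ is defined on $I=[-2r,2r]$, and $\rho$ attains its minimum at some $x_0\in(-r,r)$. With $\vs=\sgn(x-x_0)$ we put
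\begin{gather*}
b=\min_xZ,\qquad d=\|\rho-\br\|_{H^{-2}(\T)},\\
\cN=\frac12\int\rho(u-U)^2+\frac12\int_I\rho\big(v-\vs V(\rho)\big)^2+\frac12\int_{\T\setminus I}(z_x-\bar z_x)^2+d^2 .
\end{gather*}
Since $\rho vV(\rho)$ is an exact derivative, $\cN$ does not depend on the choice of $x_0$.

We say that the solution is \emph{close} to the reference flow at time $t$ if $t+\|\rho-\br\|_\infty+\cN$ is below a small constant. This constant depends only on the flow and on the number $\theta$ of Lemma \ref{lem:coer}. By Lemma \ref{lem:cont}, all admissible solutions with data near $(\br,U)(0)$ in $\cX$ are close on a common time interval.

Fix $n$ with $\max\{1,m\}<n<m+1$, and with $n<m+a$ if $a>0$. Define
\[
h=\cN^{1/(n+1)},\qquad\eta=\Xi(\rho)-\xi\quad\text{on }I .
\]

\begin{lemma}\label{lem:str}
Suppose the solution is close. Then $\|z-\bar z\|^2_{H^1(\T\setminus I)}\lesssim\cN$, and there is $h_1\simeq h$ with the following properties.
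\begin{itemize}
\item[i)] On $I\cap\{\xi\ge h_1\}$ we have $\vs=\sgn x$, $|\eta|\le\xi/2$, $\eta^2\lesssim\cN\xi^{1-n}$ and $\int\xi^m\eta_x^2\lesssim\cN$.
\item[ii)] On the core $\cC=\{\xi\le h_1\}$ we have $q\lesssim h$ and $\int_{\cC}\rho(1+v^2)\lesssim h^\kappa$.
\item[iii)] For some constant $C_1$, the set $\cC'=\{\xi<-C_1h\}$ satisfies $\int_{\cC'}\rho(1+v^2)\lesssim\cN$.
\item[iv)] $|(d^2)'|\lesssim\cN$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume $\cN>0$. On a fixed arc $\Omega$, Ehrling's lemma gives, for every $\sigma>0$,
\begin{equation}\label{eq:ehr}
\|\rho-\br\|_{L^\infty(\Omega)}\le\sigma\|\rho-\br\|_{H^1(\Omega)}+C_{\sigma,\Omega}\,d .
\end{equation}
With $\Omega=\T\setminus I$ we get the first claim, and $\eta(\pm2r)^2\lesssim\cN$.

Where $\rho>0$ and $\vs=\sgn x$, we have $v-\vs V=V\eta_x$. Move inward from $x=\pm2r$. As long as $\vs=\sgn x$ and $|\eta|\le\xi/2$, we have $\rho\simeq\xi^m$, and the Cauchy-Schwarz inequality gives
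\[
\eta^2\le C\cN\Big(1+\int_\xi^1s^{-m}ds\Big)\le C_0^2h^2(h/\xi)^{n-1}.
\]
Let $A_0=\max\{1,4C_0\}$. For $\xi\ge A_0h$ this improves $|\eta|\le\xi/2$, so we can go on until $\xi=A_0h$ or $x=x_0$. On at least one side we reach $\xi=A_0h$, whence $\Xi(\min\rho)\le2A_0h$. If we meet $x_0$ first on the other side, then $\xi(x_0)\le2\,\Xi(\min\rho)\le4A_0h$. This proves i) with $h_1=5A_0h$, and shows that $x_0\in\cC$.

Since $V\ge\frac12$, we have
\[
\vs Z_x=\vs\rho v\ge\tfrac14\rho-\rho(v-\vs V)^2\qquad\text{on }I .
\]
Integrate this from a point of $\cC$ to $\partial\cC$, moving away from $x_0$. On $\partial\cC$ we have $Z\lesssim h^\kappa$, and $\cN\le h^\kappa$. This gives ii). Integrating from $x_0$ instead gives $Z\ge M/4-2\cN$, where $M(x)=|\int_{x_0}^x\rho|$. Where $M\ge16\cN$ we get $|M_x|=\rho\gtrsim M^{m/\kappa}$, that is $|(M^{1/\kappa})_x|\gtrsim1$. Since $M\lesssim h^\kappa$ on $\cC$, this can happen only within distance $O(h)$ of $\partial\cC$. This proves iii).

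Finally, i) and ii) give
\[
\|\rho-\br\|_{L^1}\lesssim h^\kappa+\cN^{1/2}\Big(1+\int_0^1\xi^{m-1+\frac{1-n}2}d\xi\Big)\lesssim\cN^{1/2}.
\]
As $(\rho-\br)_t=-(\rho(u-U)+(\rho-\br)U)_x$, we obtain $|d'|\lesssim\cN^{1/2}$ and iv).
\end{proof}

The next lemma isolates the negative part of the relative energy.

\begin{lemma}\label{lem:coer}
For every $\theta>0$ there is $C_\theta$ such that, if the solution is close,
\[
|\cH-(\cN-2b)|\le\theta(\cN+b)+C_\theta d^2 .
\]
\end{lemma}
\begin{proof}
Let $\Phi(\rho)=\int_0^\rho qV\,d\rho$. On $I$ we complete the square:
\[
W(\rho)=\tfrac12\rho(v-\vs V)^2+\vs\,\Phi(\rho)_x+B(\xi,\rho),\qquad B=P+G\rho-\tfrac12\rho V^2 .
\]
Regard $G$ as a function of $\xi$. The identity $(\frac12\br\bar v^2-P(\br))_\xi=G\br_\xi$ gives
\[
B(\xi,\rho)=\int_0^\rho\big[G(\xi)-G(\Xi(s))\big]ds .
\]
Outside $I$ we expand $W$ in the variable $z$ around $\bar z$. Since $\br$ is critical, the linear terms reduce to $-\sum_\pm|\bar z_x|(z-\bar z)(\pm2r)$. They cancel the linear part of $\sum_\pm(\Phi(\rho)-\Phi(\br))(\pm2r)$, because $d\Phi/dz=\sqrt\rho\,V$. Therefore
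\[
\cH=\cN-d^2-2\Phi(\min\rho)+\int_I\big[B(\xi,\rho)-B(\xi,\br)\big]+O\big(\|\rho-\br\|^2_{L^\infty(\T\setminus I)}\big).
\]
We have $\Phi(\min\rho)=(1+o(1))b$. It remains to estimate the integral, using that $G$ is Lipschitz. By ii) and iii), the core contributes $O(h^{m+2}+(e+h)\cN)=o(\cN)$. For $\xi\ge h_1$ the integrand is $O(\xi^{m-1}\eta^2)$. So the region $h_1\le\xi\le r'$ contributes $O(r'^{\,m+1-n}\cN)$, which is at most $\theta\cN/3$ for a small fixed $r'$. What is left is $O(\|\rho-\br\|^2_{L^\infty(|x|>r')})$, with a constant depending on $r'$. By i), $\|\rho-\br\|^2_{H^1(|x|>r')}\le C_{r'}\cN$, and we conclude with \eqref{eq:ehr}.
\end{proof}

\begin{lemma}\label{lem:rem}
Assume \eqref{eq:main}. Suppose the solution is close, and that $e=0$ or $h\le e^2$. Then
\[
\cR\le\tfrac12\cD+C\cN+C\sup_{\xi>0}\rr^2 .
\]
If $e>0$, we also have $b\lesssim e\cN$.
\end{lemma}
\begin{proof}
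If $e>0$, the central interval $\{|x|<e/2\}$ lies in $\cC'$. Hence $\min\rho\lesssim\cN/e$ and $b\lesssim h\cN/e\le e\cN$. On this interval $q\lesssim e^2$. So \eqref{eq:bounds} and $Na\ge1$ give there
\begin{equation}\label{eq:central}
U_x\ge0,\qquad|\lambda vU_{xx}|\lesssim\rho|v|,\qquad\mu U_x^2\lesssim\rho\,q^at^{-2}\lesssim\rho .
\end{equation}
The terms $-\rho(u-U)^2U_x$ and $-\rho(u-U)\rr$ are now bounded by means of \eqref{eq:bounds} and Lemma \ref{lem:str} iii).

Consider $Q(\rho)-Q(\br)$. On $\cC'$ the integrand is at most $C\rho(1+v^2)$, by \eqref{eq:central}. On $\cC\setminus\cC'$ we have $|U_x|+|DG|+q+\bar q\lesssim h$, so this set contributes $O(h^{m+2})=O(\cN)$. On $\{\xi\ge h_1\}$ we expand in $\varphi=z-\bar z$, recalling that $\rho v^2=z_x^2$ and $\lambda v=\frac{\beta+2}2zz_x$. In $I$ we have $\bar z\simeq\xi^{1+m/2}$ and $z=\bar z(\xi+\eta)$, so
\[
|\varphi|\lesssim\xi^{m/2}|\eta|,\qquad|\varphi_x|\lesssim\xi^{m/2}|\eta_x|+\xi^{m/2-1}|\eta| .
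\]
By \eqref{eq:crit}, the linear terms reduce to boundary terms at $\xi=h_1$. These are of size $(|\bar z_xU_x|+|\bar zU_{xx}|)|\varphi|\lesssim h^{m+2}$. The quadratic remainder is bounded by
\[
\int_{\xi\ge h_1}\xi\varphi_x^2+\xi^{-1}\varphi^2\lesssim\cN+\int_{I\cap\{\xi\ge h_1\}}\xi^{m+1}\eta_x^2+\xi^{m-1}\eta^2\lesssim\cN .
\]

For the viscous terms take a cut-off $\chi$ which vanishes for $\xi\le h_1$, equals $1$ for $\xi\ge2h_1$, and satisfies $|\chi_x|\lesssim1/h$. Subtracting $\int(\chi\bar\mu U_x(u-U))_x=0$ and using Young's inequality, we get
\[
\Big|\int\mu U_x(u_x-U_x)+\rho F(u-U)\Big|\le\frac\cD2+\cN+C\int\frac{(\mu-\chi\bar\mu)^2U_x^2}{\mu}+\frac{(\rho F-(\chi\bar\mu U_x)_x)^2}{\rho}.
\]
On $I\cap\{\xi\ge2h_1\}$ the last integrand is $O(\xi^{m\alpha}\eta^2+\xi^{m+2a-2}\eta^2)$. Its integral is $O(\cN)$ because $n<m+a$. The set $0<\xi<2h_1$ contributes $O(h^{m\alpha+3}+h^{\kappa+2a})=O(\cN)$. The set $\T\setminus I$ contributes $O(\cN)$, and so does $\{\xi<0\}$ by \eqref{eq:bounds} and \eqref{eq:central}.
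\end{proof}

\section{Proof of the main results}\label{sec:proof}
Until Section \ref{sec:last} we assume \eqref{eq:main}. By Lemma \ref{lem:two} we can fix $\theta\in(0,\frac14)$ with
\begin{equation}\label{eq:theta}
(1+\theta)J<2-\theta,\qquad\frac{2+\theta}{1-\theta}<I_\nu .
\end{equation}
Put $\cG=\cH+C_\theta d^2$. Close solutions satisfy
\begin{equation}\label{eq:G}
(1-\theta)\cN-(2+\theta)b\le\cG\le(1+\theta)\cN-(2-\theta)b+2C_\theta d^2 .
\end{equation}

\subsection{Coalescence}
Fix a reference flow with $e=0$ and $|\rr|\lesssim t^{N-2}$. There is $T_0>0$ such that smooth positive solutions with data near $(\br,U)(0)$ are close for $t\le T_0$, as long as they exist. By \eqref{eq:rel} and Lemmas \ref{lem:str} and \ref{lem:rem}, they satisfy
\begin{equation}\label{eq:dG}
\cG'+\tfrac12\cD\le C(\cN+t^{2N-4}).
\end{equation}
The following lemma is the main step.

\begin{lemma}\label{lem:step}
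There are $c_0,\ell_0>0$ with the following property. Suppose that one of these solutions satisfies
\[
\cG(t_0)\le0,\qquad b(t_0)=\ell^\kappa,\qquad\ell\le\ell_0,\qquad t_0^{2N-4}\le\ell^\kappa,\qquad t_0+\ell^a\le T_0 .
\]
Then it exists up to a time $t_1\le t_0+\ell^a$ such that $b\ge\ell^\kappa/2$ on $[t_0,t_1]$ and $\cG(t_1)\le\cG(t_0)-c_0\ell^\kappa$.
\end{lemma}
\begin{proof}
Let $t_1$ be the first time after $t_0$ at which $b/\ell^\kappa\in\{\frac12,2\}$ or $t=t_0+\ell^a$. By \eqref{eq:G}, \eqref{eq:dG} and Gr\"onwall's lemma, $\cN\lesssim\ell^\kappa$ on $[t_0,t_1]$, and
\[
\cG(t_1)\le\cG(t_0)-\frac12\int_{t_0}^{t_1}\cD+C\ell^{\kappa+a}.
\]
So it suffices to rule out a sequence of solutions with $\ell\to0$ and $\int_{t_0}^{t_1}\cD=o(\ell^\kappa)$.

\emph{Step 1: the rescaled density becomes stationary.} Let $t_*\in\{t_0,t_1\}$. Use the mass coordinate, with $y=0$ at the minimum point $x_0$ of $\rho(t_*)$. Measure $y$ and $Z$ in units $\ell^\kappa$, $\rho$ in units $\ell^m$, and $t-t_0$ in units $\ell^a$. Leave $u$ unchanged and put $\Gamma=\ell^au_x$. Since $m\alpha=m+a$, \eqref{eq:lag} becomes
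\begin{equation}\label{eq:resc}
\begin{gathered}
(\log Z)_t=-\Gamma/\nu,\qquad\rho u_y=\ell^{1-a}\Gamma,\\
\ell^{1-a}u_t=\big(\mu\Gamma+\rho\lambda Z_{yy}-\ell^{m(\gamma-1)}\rho^\gamma\big)_y+\ell f .
\end{gathered}
\end{equation}
The time interval now has length at most $1$, the period in $y$ tends to infinity, and $Z\ge\frac12$. The bound on $\cN$ shows that $u-U$ and $(|Z_y|-C)_+$ are bounded in $L^\infty_tL^2_y$. The assumption on $\cD$ reads $\iint\rho^{\alpha-1}(\Gamma-\ell^aU_x)^2dy\,dt\to0$. Thus $\Gamma\to0$ in $L^2$ on bounded sets.

The functions $\log Z$ are equicontinuous in $y$, and their time derivatives tend to zero in $L^2$ on bounded sets. Along a subsequence, $Z$ therefore converges to a function $Z_\infty(y)$, locally uniformly in $y$ and uniformly in time. Using this for both choices of $t_*$, we get $b(t_1)/b(t_0)\to1$. Hence the rescaled time interval is eventually $[0,1]$. From now on $t_*=t_0$, so $Z_\infty\ge Z_\infty(0)=1$.

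\emph{Step 2: the limit is a stationary bridge.} For bounded $y$ the original density tends to zero. By Lemma \ref{lem:str} the corresponding positions tend to $x=0$, so $U\to0$ and $V\to1$ there. Any weak limit of $u$ thus belongs to $L^\infty_tL^2(\R)$, and by \eqref{eq:resc} it does not depend on $y$. So $u\rightharpoonup0$. Also, \eqref{eq:G} at time $t_0$ gives
\begin{equation}\label{eq:lim}
\frac12\int_\R(Z_\infty'-\sgn y)^2dy\le\frac{2+\theta}{1-\theta}<I_\nu .
\end{equation}
Let $g,g_0\in C_c^\infty(\R)$, with $g_0\ge0$ fixed and non-zero. Define
\[
\varphi(t,y)=\int_{-\infty}^y\frac{g-k(t)g_0}{\rho\lambda}\,dy',\qquad k(t)=\int_\R\frac g{\rho\lambda}\,dy\Big/\int_\R\frac{g_0}{\rho\lambda}\,dy .
\]
These functions have a fixed compact support and converge uniformly, and $\varphi_t\to0$ in $L^2_tL^\infty_y$. Test the last equation of \eqref{eq:resc} with $\chi(t)\varphi$, where $\chi\in C_c^\infty(0,1)$. Since $a\le1$, all terms tend to zero except possibly
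\[
\iint\chi\,\rho\lambda Z_{yy}\,\varphi_y=\iint\chi Z\,(g-kg_0)_{yy}.
\]
Hence $\int Z_\infty g''=k_\infty\int Z_\infty g_0''$, where $k_\infty=\lim k$ is a fixed multiple of $\int gZ_\infty^{-1-\nu}$. This means that $Z_\infty''=\sigma Z_\infty^{-1-\nu}$ for a constant $\sigma$. As $0$ is a minimum point, $\sigma\ge0$ and $Z_\infty'^2=\frac{2\sigma}\nu(1-Z_\infty^{-\nu})$. The integral in \eqref{eq:lim} is finite, so $2\sigma=\nu$ and $Z_\infty=\Theta$. Then the left-hand side of \eqref{eq:lim} equals $I_\nu$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:coal}
There are $c,T_1>0$ and smooth positive data $(\rho_0^s,u_0^s)$, converging to $(\br,U)(0)$ in $\cX$ as $s\to0$, whose solutions are smooth and positive on $[0,T_1]$ and satisfy $b(t)\ge c\,t^{\kappa/a}$ there. Consequently $(\br,U)(0)$ has a global admissible solution which, for $0<t<T_1$, is smooth and satisfies $\rho\gtrsim t^{1/(\alpha-1)}$.
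\end{proposition}
\begin{proof}
With $X_1$ from Lemma \ref{lem:two}, let $\rho_0^s(x)=\br(0,sX_1(x/s))$ on $I$, and $\rho_0^s=\br(0)$ elsewhere. Let $u_0^s$ be smooth with $|u_0^s-U(0)|\le s^2$. The density is changed only for $|x|\lesssim s$, and the change in $\rho^{\alpha-1/2}$ has squared $H^1$ norm $O(s^{m(2\alpha-1)-1})$. So the data converge in $\cX$. At $t=0$,
\[
b=(1+o(1))\frac{s^\kappa}{\kappa\,m^m},\qquad\cN=(J+o(1))\,b,\qquad d\lesssim s^\kappa .
\]
By \eqref{eq:theta} and \eqref{eq:G}, $\cG(0)<0$ for small $s$.

We apply Lemma \ref{lem:step} repeatedly, starting from $t_0=0$. Let $t_k$ be the resulting times, $b(t_k)=\ell_k^\kappa$ and $g_k=-\cG(t_k)$. Then $0<g_k\le3\ell_k^\kappa$ by \eqref{eq:G}, and $g_{k+1}\ge g_k+c_0\ell_k^\kappa$. By concavity,
\[
g_{k+1}^{a/\kappa}-g_k^{a/\kappa}\ge\big((3+c_0)^{a/\kappa}-3^{a/\kappa}\big)\ell_k^a\gtrsim t_{k+1}-t_k .
\]
Summing gives $t_k\lesssim\ell_k^a$, with a constant independent of $s$.

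Take $T_1$ and $s$ small. While $t_k\le T_1$, the hypotheses of the lemma remain true: $\ell_k$ is small by Lemma \ref{lem:cont}, and $t_k^{2N-4}\le\ell_k^\kappa$ because $2N-4>\kappa/a$. The numbers $g_k$ are bounded and grow geometrically, so $t_k$ exceeds $T_1$ after finitely many steps. On $[t_k,t_{k+1}]$ we have $t\lesssim\ell_k^a$ and $b\ge\ell_k^\kappa/2$. This proves the lower bound.

On $[0,T_1]$ each of these solutions solves $(\mathrm{NSK}_\e)$ for small $\e$. The last assertion follows from Proposition \ref{prop:app} and the interior Schauder estimates.
\end{proof}

\subsection{Separation}
Now let $f=0$ and take the first reference flow of Proposition \ref{prop:ref}, with $e=t^N$. Note that $(\br,U)(s)\to(\br,U)(0)$ in $\cX$ as $s\to0$.

\begin{proposition}\label{prop:sep}
There is $T_2>0$ such that, for $0<s<T_2$, every admissible solution starting from $(\br,U)(s)$ at time $s$ satisfies $b(t)\le t^{9N}$ on $[s,T_2]$.
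\end{proposition}
\begin{proof}
By Lemma \ref{lem:cont} the solution is close on $[s,T_2]$ if $T_2$ is small. Set
\[
E(t)=\int_s^t\big(\cR-\cD+C_\theta(d^2)'\big)_+ .
\]
For fixed $s>0$ the integrand is integrable, so $E$ is continuous. So is $b$, and $E(s)=b(s)=0$. By \eqref{eq:rel}, $\cG\le E$.

As long as $E+b\le t^{9N}$, \eqref{eq:G} gives $\cN\le3t^{9N}$, hence $h\le\cN^{1/4}\le e^2$. Lemma \ref{lem:rem} then applies. It gives $b\lesssim e\cN$, so $\cN\le2E$ by \eqref{eq:G}, and it gives $E'\lesssim E+t^{10N}$. Thus $E+b\lesssim t^{10N+1}$, with a constant independent of $s$. For small $T_2$ this improves the assumed bound, which therefore holds on all of $[s,T_2]$.
\end{proof}

\subsection{Proof of Theorem \ref{teo:1}}
Take the germ and the two flows of Proposition \ref{prop:ref}. The datum is in $\cX$ because $m(2\alpha-1)>1$. Let $t_1<\min\{T_1,T_2\}$ be so small that
\[
b_-:=2t_1^{9N}<b_+:=c\,t_1^{\kappa/a}.
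\]
Let $s=1/j$. By Proposition \ref{prop:app}, the datum $(\br,U)(s)$ of the first flow has an admissible solution which is a limit of solutions of $(\mathrm{NSK}_\e)$. We shift its initial time to $0$. By Proposition \ref{prop:sep} it satisfies $b(t_1)\le(t_1+s)^{9N}<b_-$ for large $j$.

Hence there are $\e_j\to0$ and smooth data $A_j\to(\rho_0,u_0)$, with density at least $\e_j$, whose solutions of $(\mathrm{NSK}_{\e_j})$ have $b(t_1)<b_-$. Here $b$ always means $\nu(\min\rho)^{1/\nu}$. We can take $\e_j$ below the minimum on $[0,T_1]\times\T$ of the density given by Proposition \ref{prop:coal} for the datum $B_j=(\rho_0^s,u_0^s)$. Then the solution of $(\mathrm{NSK}_{\e_j})$ with datum $B_j$ has $b(t_1)\ge b_+$.

Join $A_j$ to $B_j$ by a segment in the variables $(\rho^{\alpha-1/2},\sqrt\rho\,u)$. Its points are smooth data with density at least $\e_j$, and they converge to $(\rho_0,u_0)$ in $\cX$, uniformly along the segment. Given $b_*\in[b_-,b_+]$, continuous dependence provides a point of the segment for which $b(t_1)=b_*$. Letting $j\to\infty$ in Proposition \ref{prop:app}, we get a global admissible solution with datum $(\rho_0,u_0)$ and $b(t_1)=b_*$. The solution with positive density comes from Proposition \ref{prop:coal}.

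It remains to prove the density statement. A datum in $\cX$ with $\rho_0(0)=0$ corresponds to a point of $H^1_0(0,1)\times L^2(0,1)$. Approximate it by a pair in $C_c^\infty(0,1)^2$ with non-negative first component. To this pair add $(\chi_\sigma+\sigma(1-\chi_\sigma))w$, where $w$ is the pair associated with one fixed datum as in the theorem, and $\chi_\sigma$ is a cut-off at scale $\sigma$, equal to $1$ near $0\in\T$. The sum corresponds to a datum as in the theorem. The added term tends to zero in $H^1\times L^2$ as $\sigma\to0$. \qed

\subsection{Proof of Theorems \ref{teo:2} and \ref{teo:3}}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{teo:3}]
The state $(\br,0)$ solves \eqref{eq:nsk} because $\cK-\br^\gamma$ vanishes near $0$. It satisfies \eqref{eq:E} with equality. Moreover
\[
\int\br f_*\phi=\int(\cK-\br^\gamma)\phi_x=\cJ+\int\phi\,(\br^\gamma)_x,
\]
since the boundary terms $\br^{2\omega+1}\phi^3$ and $\br^\gamma\phi$ are $O(|x|^{m+a-1})$. So \eqref{eq:F} also holds with equality.

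If \eqref{eq:main} holds, Proposition \ref{prop:coal} gives a second solution. In the other cases, let $(\rho,u)$ be admissible with datum $(\br,0)$. For this reference flow $\cR=0$, so
\begin{equation}\label{eq:neg}
\cH(t)+\int_0^t\cD\le0 .
\end{equation}

Let $-1<\beta\le0$. Then $(\rho,\rho_x)\mapsto\frac12\rho^\beta\rho_x^2$ is convex. At $\br$ its partial derivatives are $\frac\beta2\bar v^2$, which is bounded, and $\bar q\bar v$, which is Lipschitz on $\T$. The tangent inequality and an integration by parts give
\[
\cH\ge\int\tfrac12\rho u^2+P(\rho)-P(\br)-P'(\br)(\rho-\br)\,dx .
\]
By \eqref{eq:neg} the solution is stationary.

Let $\alpha\le1$. It suffices to show that the solution is stationary for a short time, since we can restart from the end of any interval $[0,t]$ on which it is stationary. By \eqref{eq:neg}, Lemma \ref{lem:coer}, Lemma \ref{lem:str} iv) and Gr\"onwall's lemma, for small $t$,
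\[
\cN(t)+\int_0^t\cD\lesssim\max_{[0,t]}b .
\]
If $b$ vanishes on an initial interval, we are done. Otherwise there are arbitrarily small $t_1$ with $b_1:=b(t_1)=\max_{[0,t_1]}b>0$. Let $M(t)=\int\rho\,(1-Z/b_1)_+^2\,dx$. Then $M(t_1)=0$ and $M(0)\simeq b_1$. Where $Z<b_1$ we have $\rho\le1$, so $\rho\le\mu$. We multiply the continuity equation by the derivative of $(\rho-\sigma)_+(1-Z/b_1)_+^2$, integrate, and let $\sigma\to0$. This gives
\[
|M'|\lesssim\int\rho\,(1-Z/b_1)_+|u_x|\,dx\le M^{1/2}\cD^{1/2}.
\]
Thus $b_1\lesssim M(0)\lesssim t_1\int_0^{t_1}\cD\lesssim t_1b_1$, which is false for small $t_1$.
\end{proof}

For Theorem \ref{teo:2} we need to reach a hydrostatic state in finite time. The following result is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:pinch}
Assume \eqref{eq:main}. Let $(\rho_0,u_0)$ be smooth with $\rho_0>0$, and let $\br$ be a hydrostatic state with the same mass. There is $f\in C^\infty([0,\infty)\times\T)$, equal to $f_*$ for $t\ge1$, such that \eqref{eq:nsk} has a smooth positive solution on $[0,1)$ with this datum, which tends to $(\br,0)$ in $\cX$ as $t\to1$.
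\end{proposition}

\begin{proof}[Proof of Theorem \ref{teo:2}]
On $[0,1)$ take the solution of Proposition \ref{prop:pinch}, and on $[1,\tau]$ take $(\br,0)$. After $\tau$ take the time translate of the solution given by Proposition \ref{prop:coal} for the reference flow $(\br,0)$. Up to time $\tau$, \eqref{eq:E} and \eqref{eq:F} hold with equality. So the concatenation is admissible, and it has the stated properties.
\end{proof}

\appendix
\section{Proof of Proposition \ref{prop:pinch}}\label{app}
We shift the final time to $t=0$, and describe a flow by the position $X(t,y)$ of the particle with mass coordinate $y$. Any smooth $X$ with $X_y>0$ gives a solution $\rho=1/X_y$, $u=X_t$, for the force defined by \eqref{eq:lag}. The point is to keep this force smooth up to $t=0$.

We first work near $y=0$, with $Z(t,y)$ positive and even, and $X=\int_0^y\rho^{-1}$. For any function $\sigma(t)$ the force is $f=-(\rho\lambda\,\mathsf R[Z])_y$, where
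\[
\mathsf R[Z]=Z_{yy}-\frac1{\rho\lambda}\Big(\sigma+\rho^\gamma+\frac{(\rho^\alpha)_t}\alpha+\int_0^yX_{tt}\,dy'\Big).
\]
For $t<0$ we choose
\[
s=\exp(1/t),\qquad\sigma=\tfrac12(s/\nu)^\nu,\qquad Y=s\,\Theta(y/s)\simeq s+|y| .
\]
Then $\sigma/(\rho\lambda)=\frac\nu2s^\nu Z^{-1-\nu}$.

Write $g\in\mathsf T^k$ if for all $j,l$ we have $|\partial_t^j\partial_y^lg|\lesssim|t|^pY^{k-l}$ for some $p=p(j,l)\in\mathbb Z$. Write $g\in\mathsf F^k$ if this holds for every $p$. Then $\mathsf T^k\mathsf F^{k'}\subset\mathsf F^{k+k'}$, and $\int_0^y$ maps $\mathsf F^k$ to $\mathsf F^{k+1}$ when $k>-1$. By \eqref{eq:neck}, the $l$-th derivative of $\Theta$ is $O(\Theta^{1-l})$, and that of $\Theta-y\Theta'$ is $O(\Theta^{1-\nu-l})$. Hence $Y^k\in\mathsf T^k$ and $(s/Y)^\nu\in\mathsf T^0$, while
\[
(s/Y)^\nu,\ Y_t/Y\in\mathsf F^{-\epsilon}\qquad\text{for every }\epsilon>0 .
\]

Let $Z_*(y)$, $y>0$, be the profile $\rho_*$ in the mass coordinate. It satisfies $Z_*''=\rho^\gamma/(\rho\lambda)$ and $Z_*\in y+S^{1+\nu(\gamma-1)}$. Put $Z^0=Z_*(Y)$ and $\delta=\frac\nu2\min\{\alpha-1,\gamma-1\}$. The terms of $\mathsf R[Z^0]$ without time derivatives are
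\[
-Z_*''(Y)(s/Y)^\nu+\tfrac\nu2s^\nu\big(Z_*'(Y)Y^{-1-\nu}-Z_*(Y)^{-1-\nu}\big)\in\mathsf F^{-1+\nu(\gamma-1)-\epsilon}.
\]
The viscous term is in $\mathsf F^{-1+\nu(\alpha-1)-\epsilon}$ and the inertial term in $\mathsf F^{-1+2/\kappa-\epsilon}$. Since $\nu(\alpha-1)=a/\kappa\le1/\kappa$, we get $\mathsf R[Z^0]\in\mathsf F^{-1+\delta}$. The same count of powers shows that, for $Z\in Z^0+\mathsf F^{1+\delta}$, $g\in\mathsf F^k$, $k\ge1+\delta$, and $t$ near $0$,
\[
\mathsf R[Z+g]-\mathsf R[Z]\in Lg+\mathsf F^{k-2+\delta},\qquad L=\partial_y^2+w,\quad w=\tfrac{\nu(1+\nu)}2s^\nu Y^{-2-\nu}.
\]

Let $g_1\in\mathsf F^{k-2}$ be even, and solve $Lg=g_1$ with $g=g_y=0$ at $y=0$. The integral $\int_0^\infty wy\,dy$ is finite and independent of $s$. So Gr\"onwall's lemma gives $|g_y|\lesssim\int_0^{|y|}|g_1|$. Differentiating the equation in $t$ and $y$, we find by induction that $g\in\mathsf F^k$.

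We can therefore construct even corrections $g^j\in\mathsf F^{1+j\delta}$, $j\ge1$, each of which improves the order of the residual by $\delta$. Let $\chi$ be a cut-off equal to $1$ near $0$, and set
\[
Z=Z^0+\sum_{j\ge1}\chi(Y/\epsilon_j)\,g^j .
\]
The functions $\chi(Y/\epsilon)$ are bounded in $\mathsf T^0$, and $(1-\chi(Y/\epsilon))g^j$ belongs to every $\mathsf F^k$. So the cut-offs can be inserted at each step of the construction without changing the order of the residual. If $\epsilon_j\to0$ fast enough, all partial sums are comparable to $Y$ on a fixed neighbourhood of $(0,0)$, and the tail starting at $j$ converges in $\mathsf F^{1+j\delta}$, for every $j$. Hence $\mathsf R[Z]$, and with it the force, belongs to every $\mathsf F^k$.

Let $X_*$ be the position map of $\br$. We have $X\to X_*$ as $t\to0$, and $X_t\in\mathsf F^0$. Thus, away from $y=0$, the difference $X-X_*$ vanishes to infinite order at $t=0$ with all its derivatives. We extend the flow to the torus by $X_*+\chi(y/y_0)(X-X_*)$, with $y_0$ so small that $f_*=0$ on the region concerned. For $t$ near $0$ this map is increasing, and $f-f_*$ belongs to every $\mathsf F^k$. The Eulerian derivatives $\rho\partial_y$ and $\partial_t-\rho u\partial_y$ have coefficients in $\mathsf T^0$. Hence all derivatives of $f-f_*$ in $(t,x)$ tend to zero uniformly as $t\to0$, and $f$ extends smoothly by $f_*$.

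The flow tends to $(\br,0)$ smoothly away from $x=0$, and $u\to0$ uniformly. Near $y=0$ we have $|\phi|=|(\rho^\alpha)_y|/\alpha\lesssim|y|^{\nu\alpha-1}$, which is square integrable in $y$ because $\frac12<\nu\alpha\le1$. This gives the convergence in $\cX$.

Finally, the increasing position maps with a given total mass form a convex set. So we can extend $X$ smoothly back to $t=-1$, with the position and velocity prescribed by $(\rho_0,u_0)$, and define $f$ there by \eqref{eq:lag}. \qed

\end{document}
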